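\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HC}{\mathcal{H}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\VC}{\mathcal{V}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{On Strong Solutions of Quantum Filtering Equations for Arbitrary Initial States}
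\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonlinear quantum filtering equation with unbounded coupling operators is known to have a unique strong solution when the initial state has finite energy with respect to an auxiliary control operator. We show that neither this operator nor any condition on the state is needed for self-adjoint couplings, for heterodyne detection, or for detection with efficiency less than one. In these cases conservativity and the usual domain assumptions give strong well-posedness on the set of all density operators. We also determine exactly which linear diffusive measurement schemes have this property. For the other schemes it suffices to impose a moment condition on the anti-Hermitian parts of the couplings.
\end{abstract}

\section{Introduction}

\subsection{Aims and scope}

The conditional state of a continuously observed quantum system solves a nonlinear stochastic master equation due to Belavkin \cite{Bel}, see also \cite{BG}. This equation is driven by the innovation process $B$, whereas the observer records the output process $Y$. Probabilistically weak solutions come from a linear equation by a change of measure. Strong solvability amounts to recovering $Y$ from $B$, and so is the quantum form of the innovations problem \cite{AM}, \cite{BvH}.

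For unbounded couplings and pure states, weak solutions were constructed in \cite{MR08} and \cite{FM}, and strong solutions of particular models in \cite{GG}. Kolokoltsov treated mixed states, for bounded couplings in \cite{K1} and for unbounded ones in \cite{K2}. The main result of \cite{K2}, Theorem 4.2, gives a unique strong solution under three assumptions: there is a control operator $C$ with discrete spectrum (Hypothesis MR), the coefficients have a band structure in its eigenbasis (Hypothesis A), and $\tr(C\rho_0C)<\infty$. Recently H\'erouard \cite{Her} proved strong well-posedness for pure initial states in $\Dom(C^{1/2})$, with countably many channels and no band structure. In both papers the initial state and all competing solutions have to be regular.

It is natural to ask whether the equation is well posed on the whole state space. We answer this question for conservative systems with finitely many diffusive channels.

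(1) For self-adjoint couplings, for heterodyne detection, and for detectors of any efficiency less than one, the equation has a unique strong solution for \emph{every} initial density operator. The solution depends continuously on this operator in the trace norm, and uniqueness holds with no regularity assumed of the solutions (Corollary \ref{corall}).

(2) This is a special case of Theorem \ref{thstrong}, which applies to general couplings and asks for a moment of only that portion of their anti-Hermitian parts which no channel detects. Its proof also removes Hypothesis A from the main theorem of \cite{K2} (Corollary \ref{corMR}).

(3) A linear measurement scheme has the property in (1) if and only if it satisfies an explicit algebraic condition (Theorem \ref{thclass}). For each of the other schemes we construct a conservative system and a pure initial state with no strong solution.

The uniqueness proof does not rest on a Lipschitz or monotonicity bound. We show that if two outputs differ by $\ep$ in the Cameron--Martin norm, then suitable purifications of the two states differ by $O(\ep)$. At the first instant of separation this turns out to be incompatible with both states having unit trace.

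Several tools are borrowed. Generalized solutions of the linear equation and their link with the minimal semigroup are due to Holevo \cite{Hol}; for the passage to the nonlinear equation see \cite{BH}. Our construction uses chaos expansions as in \cite{LR}, and the damping parameter of Kato and Davies \cite{Dav}. The proof of linear uniqueness is modelled on the superposition principle for Fokker--Planck equations \cite{Fig}. A Gronwall argument with a random weight, which we need only for the term under the moment condition, was applied to these equations in \cite{Her}. The counterexample follows Tsirelson's idea \cite{Tsi} of a cascade of time scales accumulating at zero.

\subsection{Main objects of analysis}

Let $\HC$ be a separable complex Hilbert space, with scalar product linear in the second argument. Let $L=(L^1,\dots,L^N)$ be closed densely defined operators. We write $\Dom(L)=\bigcap_k\Dom(L^k)$ and $(Lf,Lg)=\sum_k(L^kf,L^kg)$, and we suppress summation over channels where no confusion can arise. The first $n\le N$ channels are observed and the others describe losses; in \cite{K2} one has $n=N$. Time runs over an arbitrary finite interval $[0,T]$, and filtrations satisfy the usual conditions.

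The filtering equation is
\begin{equation}\label{sme}
d\rho=\Bigl(G\rho+\rho G^*+\sum_{k=1}^NL^k\rho L^{k*}\Bigr)dt
+\sum_{j=1}^n(L^j\rho+\rho L^{j*}-b_j\rho)\,dB_j,
\end{equation}
where $B$ is an $n$-dimensional Brownian motion (BM) and, formally, $G=-iH-\frac12L^*L$ and
\begin{equation}\label{btrace}
b_j=\tr(L^j\rho+\rho L^{j*}).
\end{equation}

{\it Hypothesis G}. (a) The operator $G$ generates a strongly continuous contraction semigroup $S_t$, $\Dom(G)\subset\Dom(L)$, and
\begin{equation}\label{diss}
(Gf,g)+(f,Gg)+(Lf,Lg)=0,\qquad f,g\in\Dom(G).
\end{equation}
(b) The space $\DC=\Dom(G^*)\cap\bigcap_k\Dom(L^{k*})$ is a core for $G^*$.

\noindent (c) The minimal quantum dynamical semigroup $\TC_t$ preserves the trace.

Here $\TC_t\rho_0=\sum_m\si_m(t)$, where $\si_0(t)=S_t\rho_0S_t^*$ and
\[
\si_{m+1}(t)=\sum_k\int_0^tS_{t-s}L^k\si_m(s)L^{k*}S_{t-s}^*\,ds.
\]
Condition (c), called conservativity, says that the output distribution given by the linear theory has total mass one. See \cite{CF} for sufficient conditions.

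\begin{remark}\label{remcore}
Part (a) implies $\Dom(G^*)\subset\Dom(L)$. Hence (b) is automatic if $\Dom(L)\subset\Dom(L^{k*})$ for all $k$, in particular for symmetric couplings. Indeed, let $P_m$ project on increasing finite-dimensional spaces whose union is a core for $G$. For $h\in\HC$ put $g_m=(1-(P_mGP_m)^*)^{-1}P_mh$. By \eqref{diss}, $\|g_m\|^2+\frac12\|Lg_m\|^2=\re(g_m,h)$, so $g_m$ and $Lg_m$ are bounded. A weak limit point $g$ lies in $\Dom(L)$ and satisfies $((1-G)f,g)=(f,h)$ on the core. Thus $g=(1-G^*)^{-1}h$.
\end{remark}

A \emph{test observable} is a finite sum $X$ of operators $|f\rangle\langle g|$ with $f,g\in\DC$. For such $X$ the expressions
\[
\LC X=G^*X+XG+\sum_kL^{k*}XL^k,\qquad \NC_jX=L^{j*}X+XL^j\quad(j\le n)
\]
extend to bounded operators. We write $\rho[X]=\tr(\rho X)$.

For a general state \eqref{btrace} has no meaning. We therefore treat $b$ as a second unknown, whose role is to keep the trace equal to one. A \emph{solution} of \eqref{sme}, on a stochastic basis $(\Omega,\FC,\FC_t,\Q)$ with a BM $B$, is a pair $(\rho,b)$ with the following properties. The process $\rho$ is adapted, takes values in the density operators and is continuous in the trace norm. The process $b$ is progressive, $\R^n$-valued, and $\int_0^T|b|^2dt<\infty$ a.s. Finally, for every test observable,
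\begin{equation}\label{smeweak}
d\rho[X]=\rho[\LC X]\,dt+(\rho[\NC X]-b\,\rho[X])\,dB.
\end{equation}
Clearly $\rho$ determines $b$ almost everywhere. Theorem \ref{thweak} shows that \eqref{btrace} holds wherever $\tr(L^*L\rho)$ is integrable in time. A solution is \emph{strong} if it is adapted to the augmented filtration of $B$. We put
\begin{equation}\label{output}
Y(t)=B(t)+\int_0^tb\,ds,\qquad
\zeta(t)=\exp\Bigl\{\int_0^tb\,dB+\frac12\int_0^t|b|^2ds\Bigr\}.
\end{equation}
Then $d\zeta=\zeta b\,dY$, and by It\^o's formula \eqref{smeweak} is equivalent to the linear equation
\begin{equation}\label{lin}
d\ga[X]=\ga[\LC X]\,dt+\ga[\NC X]\,dY
\end{equation}
for $\ga=\zeta\rho$.

On $\Dom(L)$ we define the Hermitian forms
\[
L_S^k(f,g)=\frac{(f,L^kg)+(L^kf,g)}2,\qquad
L_A^k(f,g)=\frac{(f,L^kg)-(L^kf,g)}{2i}.
\]
Let $U\subset\R^n$ be the span of the vectors $(L_S^j(f,f))_{j\le n}$, $f\in\Dom(L)$. Let $\MC$ be the real span of the forms $L_S^k$, $k\le N$, and $L_A^k$, $k>n$.

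{\it Hypothesis S}. There is a self-adjoint operator $R\ge1$ such that for each $u\in U$ one can find $F_u\in\MC$ and a constant $c_u$ with
\begin{equation}\label{hypS}
\Bigl|\sum_{j\le n}u_jL_A^j(f,g)-F_u(f,g)\Bigr|\le c_u\|Rf\|\,\|g\|
\end{equation}
for all $f\in\Dom(L)\cap\Dom(R)$ and $g\in\Dom(L)$.

This hypothesis does not involve the Hamiltonian. The case of main interest is $R=1$.

\subsection{Content}

Section \ref{secpure} constructs the linear evolution of an arbitrary vector. Section \ref{seclin} proves existence and uniqueness for \eqref{lin} among positive solutions. Section \ref{secnorm} treats \eqref{sme}, in the weak and then in the strong sense, and contains the main theorem. Section \ref{secclass} classifies the measurement schemes. Hypothesis G is in force except in Section \ref{secMR}.

\section{Dynamics of pure states}\label{secpure}

\subsection{An energy identity}

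As in \cite{K1} and \cite{K2}, we regard a mixed state as a pure state in a larger space. Let $\KC$ be the Hilbert space of Hilbert--Schmidt operators in $\HC$, an element $x$ representing the positive operator $xx^*$. Operators in $\HC$ act in $\KC$ by left multiplication, and forms extend by summation over columns. Relations \eqref{diss} and \eqref{hypS} remain valid.

For a closed operator $A$ we put $\|Ax\|=\infty$ outside its domain and $\tr(A^*A\si)=\|A\sqrt\si\|^2$. If $\si=\E\,xx^*$, then $\tr(A^*A\si)=\E\|Ax\|^2$, by the spectral theorem and monotone convergence. We fix $e_1,e_2,\dots\in\DC$ whose span is a core for $G^*$, and we put $J_\la=\la(\la-G)^{-1}$.

\begin{prop}\label{propenergy}
Let $\Xi$ be an $N$-dimensional BM, $f\in L^2(\FC_0;\KC)$, and let $c$ be a progressive $\KC^N$-valued process with $\E\int_0^T\|c\|^2dt<\infty$. Put
\begin{equation}\label{mild}
x(t)=S_tf+\int_0^tS_{t-s}c(s)\,d\Xi(s).
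\end{equation}

(i) The process $x$ has a continuous version, the quantity
\begin{equation}\label{norm}
\E\sup_t\|x\|^2+\E\int_0^T\|Lx\|^2dt
\end{equation}
is finite, and $J_\la x\to x$ in the corresponding norm as $\la\to\infty$. Moreover,
\begin{equation}\label{energy}
d\|x\|^2=(\|c\|^2-\|Lx\|^2)\,dt+2\re(x,c)\,d\Xi.
\end{equation}

(ii) For $g\in\Dom(G^*)$,
\begin{equation}\label{weakvec}
x(t)^*g=f^*g+\int_0^tx^*G^*g\,ds+\int_0^tc^*g\,d\Xi.
\end{equation}
If a process $y$ with integrable paths satisfies \eqref{weakvec} for all $g=e_i$ and a.e.\ $t$ in a random interval $[0,\tau]$, then $y=x$ a.e.\ on this interval.
\end{prop}

\begin{proof}
The data $J_\la f$ and $J_\la c$ are square integrable in the graph norm of $G$, so
\begin{equation}\label{yosida}
d(J_\la x)=GJ_\la x\,dt+J_\la c\,d\Xi.
\end{equation}
It\^o's formula and \eqref{diss} give \eqref{energy} for $J_\la x$ and $(J_\la-J_{\la'})x$, with the respective data. By the Burkholder--Davis--Gundy inequality, $J_\la x$ is Cauchy in the norm given by \eqref{norm}. Since $L$ is closed, (i) and \eqref{weakvec} follow in the limit.

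For the last claim let $I(t)=\int_0^t(y-x)\,ds$. Then $(y-x)^*g=I^*G^*g$ on a core of $G^*$, so $I\in\Dom(G)$ and $GI=y-x$ a.e. Hence $\frac d{dt}\|I\|^2=2\re(I,GI)\le0$ and $I=0$.
\end{proof}

\subsection{Linear equation: arbitrary initial vectors}

Proposition \ref{propenergy} allows us to define
\[
\chi^{(0)}(t)=S_tf,\qquad \chi^{(m+1)}(t)=\int_0^tS_{t-s}L\chi^{(m)}(s)\,d\Xi(s).
\]
Conditionally on $\FC_0$, the variable $\chi^{(m)}(t)$ lies in the $m$th Wiener chaos of $\Xi$. Put $a_m=\E\int_0^t\|L\chi^{(m)}\|^2ds$ and $a_{-1}=\E\|f\|^2$. By \eqref{energy}, $\E\|\chi^{(m)}(t)\|^2=a_{m-1}-a_m$. Thus $a_m\le\E\|f\|^2$, and the orthogonal series
\[
\chi(t)=\sum_m\chi^{(m)}(t),\qquad \chi_r(t)=\sum_mr^m\chi^{(m)}(t)\quad(0<r<1)
\]
converge in $L^2$. The process $\chi_r$ has the form \eqref{mild} with $c=rL\chi_r$, and by \eqref{energy} it is the only such process. Letting $r\to1$, we see that $\chi$ solves
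\begin{equation}\label{sse}
y(t)^*g=f^*g+\int_0^ty^*G^*g\,ds+\sum_k\int_0^ty^*L^{k*}g\,d\Xi_k
\end{equation}
for $g\in\DC$.

For deterministic $f$ with $ff^*=\rho_0$, the It\^o isometry gives $\E\,\chi^{(m)}\chi^{(m)*}=\si_m$. Hence $\E\,\chi(t)\chi(t)^*=\TC_t\rho_0$. By Hypothesis G(c) and conditioning, $f\mapsto\chi(t)$ is an isometry of $L^2$ spaces. Since $(1-r^m)^2\le1-r^{2m}$,
\begin{equation}\label{defect}
\E\|\chi(T)-\chi_r(T)\|^2\le\E\|f\|^2-\E\|\chi_r(T)\|^2=:\eta_r.
\end{equation}
The isometry and \eqref{energy} give
\begin{equation}\label{loss}
\eta_r=(1-r^2)\,\E\int_0^T\|L\chi_r\|^2dt\to0,\qquad r\to1.
\end{equation}

From now on $\Xi=(Y,W)$. Here $Y$ is an $n$-dimensional BM on a basis $(\Omega,\FC,\FC_t,\P)$, $W$ is an $(N-n)$-dimensional BM on an auxiliary space, and we work on the product. We write $\E_W$ for integration over the auxiliary space, $(x,y)_W=\E_W(x,y)$ and $\|x\|_W^2=\E_W\|x\|^2$. If $a$ is progressive and $\E_W(\int_0^T|a|^2dt)^{1/2}<\infty$ a.s., then
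\begin{equation}\label{aver}
\E_W\int_0^ta\,dY_j=\int_0^t\E_Wa\,dY_j,\qquad \E_W\int_0^ta\,dW_k=0.
\end{equation}
This is clear for simple integrands, and extends by localization and the Davis inequality.

\begin{prop}\label{propucp}
The process $\chi$ has a version continuous in $\|\cdot\|_W$, and $\sup_t\|\chi_r-\chi\|_W\to0$ in probability as $r\to1$.
\end{prop}

\begin{proof}
Each $\chi_r$ is continuous in $\|\cdot\|_W$ by \eqref{norm} and dominated convergence. Let $\tau\le T$ be a stopping time with finitely many values. Denote by $V$ and $V_r$ the undamped and damped evolutions from time $\tau$ to time $T$. By uniqueness $V_r\chi_r(\tau)=\chi_r(T)$, and by \eqref{energy} $\E\|\chi_r(\tau)\|^2\le\E\|f\|^2$. Applying \eqref{defect} from time $\tau$ and from time $0$, we get
\[
\|V\chi_r(\tau)-\chi(T)\|_{L^2}\le2\sqrt{\eta_r}.
\]
As $V$ is an isometry, $\|\chi_r(\tau)-\chi_s(\tau)\|_{L^2}\le2\sqrt{\eta_r}+2\sqrt{\eta_s}$. Take for $\tau$ the first point of a finite grid where $\|\chi_r-\chi_s\|_W>\delta$, or $T$ if there is none. Refining the grid gives
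\[
\P\bigl(\sup_t\|\chi_r-\chi_s\|_W>\delta\bigr)\le8\delta^{-2}(\eta_r+\eta_s).
\]
Both claims now follow from \eqref{loss}.
\end{proof}

\section{Stochastic master equations: linear version}\label{seclin}

We shall use the following standard fact. If continuous local martingales starting at zero converge uniformly in probability, then the limit is a continuous local martingale, and the brackets of the differences tend to zero in probability.

\begin{theorem}\label{thlinex}
For $f\in L^2(\FC_0;\KC)$, the process $\ga=\E_W\,\chi\chi^*$ is positive, continuous in the trace norm, and solves \eqref{lin} with $\ga(0)=ff^*$. Its trace $Z$ is a martingale and $dZ=\ell\,dY$, where
\begin{equation}\label{ell}
\ell_j=\lim_{r\to1}2r\,\E_WL_S^j(\chi_r,\chi_r)
\end{equation}
in $L^2(0,T)$ in probability. In particular $\ell\in U$ a.e.
\end{theorem}

\begin{proof}
By \eqref{weakvec}, the product rule and \eqref{aver}, $\E_W\,\chi_r\chi_r^*$ solves \eqref{lin} with the same $G$ and with $rL$ in place of $L$. By Proposition \ref{propucp} it converges to $\ga$ in the trace norm, uniformly in probability. This proves the first statement. Next, by \eqref{energy} and \eqref{aver},
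\[
d\|\chi_r\|_W^2=-(1-r^2)\|L\chi_r\|_W^2\,dt+2r\sum_{j\le n}\E_WL_S^j(\chi_r,\chi_r)\,dY_j.
\]
By \eqref{loss} the martingale parts converge to $Z-Z(0)$, which gives \eqref{ell}. The nonnegative local martingale $Z$ has constant mean, so it is a martingale.
\end{proof}

For a density operator $\rho_0$ we take $f=\sqrt{\rho_0}$. Then $\ga$, $Z$ and $\ell$ are nonanticipating functionals of $Y$. We fix versions $\ga(t,y)$, $Z(t,y)$, $\ell(t,y)$ on the path space, equipped with Wiener measure $\mu$. In the next theorem the filtration may be larger than that of $Y$. This matters, since a solution of \eqref{sme} is not known in advance to be adapted to its output.

\begin{theorem}\label{thlinun}
Let $\tilde\ga$ be a positive, $\FC_t$-adapted, trace-norm continuous solution of \eqref{lin} with $\tilde\ga(0)=\rho_0$ and $\E\tr\tilde\ga(t)\le1$ for all $t$. Then $\tilde\ga=\ga$.
\end{theorem}

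\begin{proof}
We construct a solution $y$ of \eqref{sse} with $\E_W\,yy^*\le\tilde\ga$ and show that $y=\chi$.

Step 1. Let $P$ project on the span of $e_1,\dots,e_m$ and let $\ep=m^{-2}$. The operators $G_m=(G^*P)^*$ and $L_m^k=(L^{k*}P)^*$ are bounded. On $P\HC$ define
\[
\hat\ga=P\tilde\ga P+\ep,\qquad A=\tilde\ga P\hat\ga^{-1},\qquad
\Lambda_0=G_mA,\qquad \Lambda_k=L_m^kA.
\]
These processes are continuous and adapted. We have $A\hat\ga=\tilde\ga P$ and $A\hat\ga A^*\le\tilde\ga$. The latter is the inequality $K(K^*K+\ep)^{-1}K^*\le1$ for $K=\sqrt{\tilde\ga}P$, multiplied on both sides by $\sqrt{\tilde\ga}$. Therefore \eqref{lin} gives the matrix equation
\begin{equation}\label{matrix}
d\hat\ga=\Bigl(\Lambda_0\hat\ga+\hat\ga\Lambda_0^*+\sum_{k=1}^N\Lambda_k\hat\ga\Lambda_k^*+q\Bigr)dt
+\sum_{j=1}^n(\Lambda_j\hat\ga+\hat\ga\Lambda_j^*)\,dY_j,
\end{equation}
where $q=\sum_kL_m^k(\tilde\ga-A\hat\ga A^*)L_m^{k*}\ge0$.

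Let $x$ solve $dx=\Lambda_0x\,dt+\sum_{k=1}^N\Lambda_kx\,d\Xi_k$ with $x(0)=Pf$. The coefficients do not depend on $W$. After localizing them we may use \eqref{aver}, and we find that $\E_W\,xx^*$ solves \eqref{matrix} with $q=0$. Let $\Psi$ be the invertible fundamental matrix of $d\Psi=\Lambda_0\Psi\,dt+\sum_{j=1}^n\Lambda_j\Psi\,dY_j$. Then $\theta=\Psi^{-1}(\hat\ga-\E_W\,xx^*)(\Psi^{-1})^*$ satisfies
\[
\dot\theta=\sum_{k>n}(\Psi^{-1}\Lambda_k\Psi)\theta(\Psi^{-1}\Lambda_k\Psi)^*+\Psi^{-1}q(\Psi^{-1})^*,
\qquad\theta(0)=\ep.
\]
Picard iteration shows that $\theta\ge0$. Thus $\E_W\,xx^*\le\hat\ga$.

Step 2. Put $y_m=Ax$. Then $\E_W\,y_my_m^*\le\tilde\ga$, and
\[
\|x-Py_m\|_W^2=\|\ep\hat\ga^{-1}x\|_W^2\le\ep^2\tr\hat\ga^{-1}\le1/m.
\]
For $g=e_i$ with $i\le m$ we have $d(x^*g)=y_m^*G^*g\,dt+\sum_ky_m^*L^{k*}g\,d\Xi_k$. The sequence $y_m$ is bounded in the Hilbert space of square integrable progressive $\KC$-valued processes. Any weak limit point $y$ solves \eqref{sse} for all $g=e_i$ and a.e.\ $t$. It also satisfies $\E_W\,yy^*\le\tilde\ga$ a.e., because this condition defines a closed convex set.

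Step 3. Let $\Pi_m$ be the orthogonal projection on the $m$th chaos of $\Xi$. For square integrable progressive $a$, the It\^o isometry gives $\Pi_{m+1}\int a\,d\Xi=\int\Pi_ma\,d\Xi$. Applying these projections to \eqref{sse} and using Proposition \ref{propenergy}(ii), we get $\Pi_my=\chi^{(m)}$ by induction. Hence $\E(y(t)\mid\Xi)=\chi(t)$ for a.e.\ $t$. But $\E\|y(t)\|^2\le1=\E\|\chi(t)\|^2$, so $y=\chi$ and $\ga\le\tilde\ga$ a.e. Comparing expected traces and using continuity, we obtain $\ga=\tilde\ga$.
\end{proof}

\section{Stochastic master equations: normalized version}\label{secnorm}

\subsection{Weak solutions}

\begin{theorem}\label{thweak}
Let $\rho_0$ be any density operator.

(i) Equation \eqref{sme} has a solution starting at $\rho_0$ on some stochastic basis.

(ii) For any such solution, the output $Y$ has the law $Z(T,\cdot)\mu$, and
\begin{equation}\label{bayes}
\zeta(t)=Z(t,Y),\qquad \rho(t)=\frac{\ga(t,Y)}{Z(t,Y)},\qquad
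b(t)=\beta(t,Y):=\frac{\ell(t,Y)}{Z(t,Y)},
\end{equation}
the last equality holding a.e. In particular, $b\in U$ a.e., and the joint law of $(B,\rho,b)$ is unique.

(iii) For any $s<T$, formula \eqref{btrace} holds a.e.\ in $[s,T]$ on the event where $\int_s^T\tr(L^*L\rho)\,dt<\infty$.
\end{theorem}

\begin{proof}
(i) Under $\Q=Z(T,\cdot)\mu$ the process $Z$ is strictly positive, and $B=Y-\int\beta\,dt$ is a BM by Girsanov's theorem. With $b=\beta$ we have $\zeta=Z$, so $(\ga/Z,\beta)$ is a solution.

(ii) Let $\tau=\inf\{t:\int_0^t|b|^2ds\ge K\}\wedge T$ and $d\P=\zeta(\tau)^{-1}d\Q$. Then $\tilde Y(t)=B(t)+\int_0^{t\wedge\tau}b\,ds$ is a $\P$-BM, and $\tilde\ga=\zeta\rho$ solves \eqref{lin} on $[0,\tau]$. Continue $\tilde\ga$ after $\tau$ by Theorem \ref{thlinex}, using $f=\sqrt{\tilde\ga(\tau)}$ and the increments of $\tilde Y$. The trace of the resulting process is a nonnegative local $\P$-martingale. Theorem \ref{thlinun} therefore gives $\tilde\ga(t)=\ga(t,\tilde Y)$.

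The events $\{\tau=T\}$ exhaust $\Omega$ as $K\to\infty$, and $Y=\tilde Y$ on them. This proves the first two identities in \eqref{bayes}. For measurable $F\ge0$,
\[
\E_\Q\bigl(F(Y)1_{\tau=T}\bigr)=\E_\P\bigl(F(\tilde Y)Z(T,\tilde Y)1_{\tau=T}\bigr)\le\int F\,Z(T,\cdot)\,d\mu.
\]
So the law of $Y$ is dominated by the probability measure $Z(T,\cdot)\mu$, and hence equals it. By absolute continuity, identities between stochastic integrals that hold under $\mu$ hold for $Y$. Comparing $d\zeta=\zeta b\,dY$ with $dZ=\ell\,dY$ gives the third identity.

(iii) Under $\mu$, let $\tau=\inf\{t\ge s:\int_s^t\|L\chi\|_W^2>K\}\wedge T$. By \eqref{sse} and Proposition \ref{propenergy}(ii), $\chi$ agrees on $[s,\tau]$ with the process \eqref{mild} started at time $s$ from $\chi(s)$, with $c=1_{[s,\tau]}L\chi$. By \eqref{energy} and \eqref{aver}, $\ell_j=2\re\tr(L^j\ga)$ a.e.\ on this interval. Now let $K\to\infty$ and use (ii).
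\end{proof}

\subsection{Strong solutions}

Here is our main result.

\begin{theorem}\label{thstrong}
Assume Hypotheses G and S, and let $\rho_0$ be a density operator with
\begin{equation}\label{moment}
\int_0^T\tr(R^2\,\TC_t\rho_0)\,dt<\infty.
\end{equation}
(For $R=1$ this is no restriction.) Then on any stochastic basis with a BM $B$, equation \eqref{sme} has exactly one solution $(\rho,b)$ starting at $\rho_0$. This solution is strong, and $Y$ and $B$ generate the same augmented filtration. If density operators $\rho_0^m$ satisfy \eqref{moment} and converge to $\rho_0$ in the trace norm, then
\[
\sup_t\tr|\rho^m(t)-\rho(t)|+\int_0^T|b^m-b|^2dt\to0\quad\text{in probability}.
\]
\end{theorem}

\begin{proof}
Step 1. Replace each unobserved coupling $L^k$, $k>n$, by the pair $L^k/\sqrt2$, $iL^k/\sqrt2$. This changes neither the equations, nor $\TC_t$, nor the hypotheses. Afterwards $\MC$ is spanned by the forms $L_S^k$ alone. Choosing $F_u$ on a basis of $U$, we obtain a linear map $\kappa:U\to\R^N$ such that the Hermitian forms
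\[
E_u=\sum_{j\le n}u_jL_A^j-\sum_{k\le N}(\kappa u)_kL_S^k
\]
satisfy
\begin{equation}\label{Eu}
|E_u(x,x')|\le c_0|u|\,\|Rx\|\,\|x'\|.
\end{equation}

Let $(\rho,b)$ and $(\rho',b')$ be two solutions with the same $B$ and $\rho_0$. Put
\[
u=b'-b\in U,\qquad \bar b=\tfrac12(b+b'),\qquad v=-\tfrac12\kappa u,
\]
and extend $\bar b$ by zeros to a vector in $\R^N$. Let $x,x_r$ be the functionals $\chi,\chi_r$ evaluated at $(Y,W)$, and let $x',x_r'$ be the same functionals evaluated at $(Y',W)$. By Theorem \ref{thweak}, both outputs have laws absolutely continuous with respect to $\mu$. So all the convergences in probability from Section \ref{secpure} remain valid.

Write $\hat B=(B,W)$. Apply the product rule to $(J_\la x_r,J_\la x'_r)$, using \eqref{yosida} and \eqref{diss}, and let $\la\to\infty$. By Proposition \ref{propenergy}(i),
\[
d(x_r,x'_r)=\bigl[-(1-r^2)(Lx_r,Lx'_r)+2r\,\bar b\cdot L_S+ir\,u\cdot L_A\bigr]dt+2rL_S\,d\hat B,
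\]
where the forms are evaluated at $(x_r,x'_r)$. Let $\nu$ be the complex scalar process with
\[
d\nu=\nu(-\bar b+iv)\,d\hat B,\qquad\nu(0)=1.
\]
The covariation of $\nu$ with $(x_r,x_r')$ has density $2r\nu(-\bar b+iv)\cdot L_S$. Hence the drift of $\nu(x_r,x'_r)$ is
\begin{equation}\label{drift}
\nu\bigl[ir\,E_u(x_r,x'_r)-(1-r^2)(Lx_r,Lx'_r)\bigr].
\end{equation}
From \eqref{output} and $|b|^2+|b'|^2=2|\bar b|^2+\frac12|u|^2$ we get
\[
|\nu|=\frac{e^{a}}{\sqrt{\zeta\zeta'}},\qquad a(t)=\int_0^t\Bigl(\frac18|u|^2+\frac12|v|^2\Bigr)ds.
\]
In particular $|\nu|$ does not depend on $W$. Define
\[
\phi=\frac{x}{\sqrt\zeta},\qquad \psi=\frac{\nu}{|\nu|}\frac{x'}{\sqrt{\zeta'}},\qquad \Delta=\|\phi-\psi\|_W,
\]
and define $\phi_r,\psi_r$ from $x_r,x_r'$ with the same scalar factors. By \eqref{bayes}, $\E_W\,\phi\phi^*=\rho$ and $\E_W\,\psi\psi^*=\rho'$. Consequently, for every orthogonal projection $P$,
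\begin{equation}\label{bures}
\tr|\rho'-\rho|\le2\Delta,\qquad
|(\rho'-\rho)[P]|\le\Delta\Bigl(\sqrt{\rho[1-P]}+\sqrt{\rho'[1-P]}\Bigr).
\end{equation}
The second bound uses that both traces equal one, so that $(\rho'-\rho)[P]=\|(1-P)\phi\|_W^2-\|(1-P)\psi\|_W^2$.

Step 2. Let
\[
\tau_\ep=\inf\Bigl\{t:\int_0^t|u|^2ds\ge\ep^2\Bigr\}\wedge T,\qquad
\xi_\ep=\ep^{-1}\sup_{t\le\tau_\ep}\Delta(t).
\]
We claim that the family $\xi_\ep$, $\ep>0$, is bounded in probability.

Average $\nu(x_r,x_r')$ over $W$. The rule \eqref{aver}, with $B$ in place of $Y$, applies by \eqref{norm} and the Cauchy--Schwarz inequality. By \eqref{drift},
\begin{equation}\label{overlap}
e^a\re(\phi_r,\psi_r)_W-\int_0^te^a\bigl[h_r-(1-r^2)\re(L\phi_r,L\psi_r)_W\bigr]ds
\end{equation}
is a continuous local martingale, where $h_r=\re\bigl(ir\,\E_WE_u(\phi_r,\psi_r)\bigr)$. Since $E_u(\phi_r,\phi_r)$ is real, \eqref{Eu} gives
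\[
|h_r|\le c_0|u|\,\|R\phi_r\|_W\|\psi_r-\phi_r\|_W.
\]
Condition \eqref{moment} says that $\E\int_0^T\|R\chi\|^2dt<\infty$ under Wiener measure. The closed operator $R$ commutes with the chaos projections, so $\E\int_0^T\|R(\chi_r-\chi)\|^2dt\to0$. By \eqref{Eu} and Proposition \ref{propucp}, the processes $h_r$ are Cauchy in $L^1(0,T)$ in probability. Their limit $h$ satisfies $|h|\le c_0|u|\,\|R\phi\|_W\Delta$.

The last term in \eqref{overlap} tends to zero by \eqref{loss}. Therefore $e^a(1-\frac12\Delta^2)-\int_0^te^ah\,ds$ is a continuous local martingale. It follows that
\[
d\Delta^2=(2-\Delta^2)\,da-2h\,dt+dM
\]
with a continuous local martingale $M$. The drift here is at most
\[
c_1|u|^2+\tr(R^2\rho)\Delta^2,\qquad c_1=\tfrac14+\tfrac14\|\kappa\|^2+c_0^2.
\]
The process $\Theta(t)=\int_0^t\tr(R^2\rho)\,ds$ is finite a.s., by \eqref{moment} and \eqref{bayes}. Hence
\[
e^{-\Theta(t)}\Delta^2(t)+c_1\Bigl(\ep^2-\int_0^t|u|^2ds\Bigr),
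\]
stopped at $\tau_\ep$, is a nonnegative local supermartingale starting at $c_1\ep^2$. The maximal inequality gives $\Q(e^{-\Theta(T)}\xi_\ep^2>K)\le c_1/K$, which proves the claim.

Step 3. As $\ep\downarrow0$, the times $\tau_\ep$ decrease to a stopping time $\si$. On $[0,\si]$ we have $u=0$ a.e., so $Y=Y'$ and $\rho=\rho'$ there. Put
\[
\delta_\ep=\frac{\rho'-\rho}\ep,\qquad M_\ep=\frac1\ep\int_0^{\tau_\ep}u\,dB.
\]
Let $P$ project on the span of $e_1,\dots,e_m$, and put $p=\rho(\si)[P]$. Subtracting the equations \eqref{smeweak} yields
\begin{align*}
\delta_\ep(\tau_\ep)[P]={}&\int_\si^{\tau_\ep}\delta_\ep[\LC P]\,dt
+\int_\si^{\tau_\ep}\bigl(\delta_\ep[\NC P]-b'\delta_\ep[P]\bigr)dB\\
&-\frac1\ep\int_\si^{\tau_\ep}(\rho[P]-p)\,u\,dB-pM_\ep.
\end{align*}
All three integrals tend to zero in probability. Indeed, $\tr|\delta_\ep|\le2\xi_\ep$ on $[\si,\tau_\ep]$. So the first integral and the bracket of the second are bounded, up to constants depending on $P$, by
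\[
\xi_\ep(\tau_\ep-\si)\qquad\text{and}\qquad\xi_\ep^2\int_\si^{\tau_\ep}(1+|b'|^2)\,dt.
\]
The third term has bracket at most $\sup_{[\si,\tau_\ep]}|\rho[P]-p|^2$. Combining this with the second bound in \eqref{bures} and the continuity of $\rho$ and $\rho'$, we get
\[
p\,|M_\ep|\le2\xi_\ep\sqrt{1-p}+o(1),
\]
where $o(1)\to0$ in probability as $\ep\to0$ with $m$ fixed. Now $p\to1$ a.s.\ as $m\to\infty$, while $\xi_\ep$ is bounded in probability and does not depend on $m$. Hence $M_\ep\to0$ in probability.

Let $A_\ep=\ep^{-2}\int_0^{\tau_\ep}|u|^2dt\le1$. Since $\E\exp\{iM_\ep+\frac12A_\ep\}=1$, we conclude that $\E\,e^{A_\ep/2}\to1$. But $A_\ep=1$ on the event $\int_0^T|u|^2dt\ge\ep^2$. Therefore $u=0$ a.e., $Y=Y'$, and $\rho=\rho'$ by \eqref{bayes}. This proves pathwise uniqueness.

Step 4. We use the Yamada--Watanabe argument \cite{YW} for the finite-dimensional pair $(Y,B)$ from Theorem \ref{thweak}(i). Take two copies of $Y$ that are conditionally independent given $B$. The process $B$ remains a BM in the joint filtration, and each copy defines a solution by \eqref{bayes}. By Step 3 the copies coincide. Hence $Y=\Phi(B)$ with a nonanticipating measurable $\Phi$, and \eqref{bayes} gives a strong solution on any basis. Conversely, $B=Y-\int\beta(t,Y)\,dt$, so the two filtrations agree.

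Step 5. If $\rho_0^m\to\rho_0$ in the trace norm, then $\sqrt{\rho_0^m}\to\sqrt{\rho_0}$ in $\KC$. By Theorem \ref{thlinex} and linearity, the squared $\|\cdot\|_W$-distance between the corresponding vector solutions is a $\mu$-martingale whose mean tends to zero. So $\ga^m\to\ga$ uniformly in probability, $Z^m(T)\to Z(T)$ in $L^1(\mu)$, and $\ell^m\to\ell$ in $L^2(0,T)$ in probability. Also $\inf_tZ>0$ a.s.\ on $\{Z(T)>0\}$. By Theorem \ref{thweak}(ii), $(B,\rho^m,b^m)$ converges in law to $(B,\rho,b)$, for the uniform norms in the first two components and the $L^2$ norm in the third.

By Step 4, $(\rho,b)=F(B)$ with $F$ measurable. For continuous $F'$ we have
\[
\E\bigl(\|(\rho^m,b^m)-F'(B)\|\wedge1\bigr)\to\E\bigl(\|F(B)-F'(B)\|\wedge1\bigr).
\]
The right side can be made arbitrarily small by the choice of $F'$. Convergence in probability follows.
\end{proof}

\begin{corollary}\label{corall}
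Assume Hypothesis G. Suppose that each observed channel $j\le n$ is of one of the following kinds:

(a) $L^j$ is symmetric, or more generally the form $L_A^j$ is bounded;

(b) $L^k=zL^j$ for some $k\le n$ and some non-real $z$ (heterodyne detection corresponds to $z=\pm i$);

(c) $L^k=zL^j$ for some $k>n$ and some $z\ne0$ (a detector of efficiency $\eta\in(0,1)$ corresponds to $z=\sqrt{(1-\eta)/\eta}$).

Then the conclusions of Theorem \ref{thstrong} hold for every density operator $\rho_0$.
\end{corollary}

\begin{proof}
In case (b), $L_S^k=(\re z)L_S^j-(\im z)L_A^j$, so $L_A^j\in\MC$. In case (c), $L_A^j$ is a real combination of $L_S^k$ and $L_A^k$, so again $L_A^j\in\MC$. Thus Hypothesis S holds with $R=1$.
\end{proof}

Note that the couplings need not commute, and that in cases (b) and (c) they are subject to Hypothesis G only.

\subsection{Systems with a control operator}\label{secMR}

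We now turn to the setting of \cite{K2}, where $n=N$, $H$ is self-adjoint and Hypothesis MR holds. We use only the following consequences of that hypothesis, see \cite[Theorems 4 and 17]{MR07} or \cite[Theorem 2.1]{K2}. There is a positive self-adjoint $C$ such that $H$, $L$ and $L^*L$ are defined on $\Dom(C)$ and bounded in its graph norm. With $G_0=-iH-\frac12L^*L$ on $\Dom(C)$, the equation
\begin{equation}\label{strongsse}
dy=G_0y\,dt+Ly\,dY,\qquad y(0)=f\in\Dom(C),
\end{equation}
has a solution on $[0,\infty)$, adapted to $Y$, such that
\begin{equation}\label{MRbound}
\E\|y(t)\|^2=\|f\|^2,\qquad \E\|Cy(t)\|^2\le ce^{ct}\|(1+C)f\|^2
\end{equation}
with a constant $c$. We also assume $\Dom(C)\subset\Dom(L^{j*})$ for all $j$. This is implicit in \cite{K2}, where the nonlinear equation for pure states applies $L^*$ to the solution.

By a \emph{$C$-solution} we mean a continuous adapted process of density operators that satisfies \eqref{sme} and \eqref{btrace} in the Hilbert--Schmidt space, with $\sup_t\E\tr(C^2\rho(t))<\infty$. It is a solution in our sense, because the Hilbert--Schmidt and trace norms define the same topology on density operators.

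\begin{corollary}\label{corMR}
In this setting, and without Hypothesis A of \cite{K2}, the following holds.

(i) If the $L^j$ are symmetric, the conclusions of Theorem \ref{thstrong} hold for every density operator $\rho_0$.

(ii) For general $L^j$ and $\tr(C^2\rho_0)<\infty$, there is a pathwise unique $C$-solution, and it is strong.
\end{corollary}

\begin{proof}
For large $\la$, the vector $\hat f=\int_0^\infty e^{-\la t}\E y(t)\,dt$ lies in $\Dom(C)$ and $(\la-G_0)\hat f=f$. By the Lumer--Phillips theorem the closure $G$ of $G_0$ is a generator, and \eqref{diss} extends to $\Dom(G)$ since $L$ is closed. The solution of \eqref{strongsse} has the form \eqref{mild} with $c=Ly$. Its chaos components are therefore the $\chi^{(m)}$, so $y=\chi$. By \eqref{MRbound} and density, G(c) holds. Now (i) follows from Remark \ref{remcore} and Corollary \ref{corall}.

For (ii), summation over columns extends \eqref{strongsse} and \eqref{MRbound} to $f=\sqrt{\rho_0}$. By the closed graph theorem, Hypothesis S holds with $R=1+C$ and $F_u=0$. Condition \eqref{moment} follows from \eqref{MRbound}. It\^o's formula for \eqref{strongsse} shows that the solution in Theorem \ref{thweak}(i) is a $C$-solution.

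The space $\DC\supset\Dom(C)$ is dense but is not known to be a core, so we choose the $e_i\in\DC$ with merely dense span. The proof of Theorem \ref{thstrong} uses the core property only through Theorem \ref{thweak}(ii), where Step 3 of Theorem \ref{thlinun} gives $\tilde\ga=\ga$ on $[0,\tau]$. For a $C$-solution we replace that step as follows. The process $y$ from Step 2 of that proof satisfies
\[
\int_0^\tau\|Cy\|^2dt\le\int_0^\tau\zeta\tr(C^2\rho)\,dt<\infty.
\]
Hence a version of it solves \eqref{strongsse} on $[0,\tau]$. On this interval $\|y-\chi\|^2$ is a nonnegative local $\P$-martingale starting at zero, so $y=\chi$ and $\ga\le\tilde\ga$. Then $\tr(\tilde\ga-\ga)$ is also a nonnegative local martingale starting at zero, and $\tilde\ga=\ga$ on $[0,\tau]$.
\end{proof}

\section{Measurement schemes: a complete classification}\label{secclass}

The arrangement of beam splitters and detectors imposes linear relations on the couplings; see \cite{WD} for the parametrization of diffusive measurements. Self-adjointness is a real linear constraint as well. Accordingly, for given $n\le N$, we call any real linear subspace $\VC\subset\CC^N$ a \emph{scheme}. A system is \emph{of type} $\VC$ if
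\[
\bigl((f,L^1f),\dots,(f,L^Nf)\bigr)\in\VC,\qquad f\in\Dom(L).
\]
We say that $\VC$ \emph{has a loop} if there are $w\in\R^n$ and $c\in\VC$ such that
\begin{equation}\label{loop}
(iw,0)\in\VC,\qquad \sum_{j\le n}w_j\re c_j\ne0.
\end{equation}
Informally, the first condition lets the system store the output $w\cdot Y$ without emitting a signal, and the second lets it influence the same output.

The schemes $\R^N$ (symmetric couplings), $\{(z,iz):z\in\CC\}$ with $n=2$ (heterodyne detection) and $\{(\sqrt\eta z,\sqrt{1-\eta}z):z\in\CC\}$ with $n=1$, $\eta<1$ (lossy homodyne detection) have no loop. Ideal homodyne detection of a general operator, $\VC=\CC$, has one.

\begin{theorem}\label{thclass}
(i) If $\VC$ has no loop, the conclusions of Theorem \ref{thstrong} hold for every system of type $\VC$ satisfying Hypothesis G and for every density operator.

(ii) If $\VC$ has a loop, there are a system of type $\VC$ satisfying Hypothesis G and a pure initial state for which \eqref{sme} has no strong solution on $[0,1]$ and pathwise uniqueness fails. All the forms $L_S^k$ of this system are bounded.
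\end{theorem}

\begin{proof}
For (i), let $u\in U$. Then $u=(\re c_j)_{j\le n}$ for some $c\in\VC$. As there is no loop, the real functional $z\mapsto\sum_{j\le n}u_j\im z_j$ on $\VC$ vanishes on the common kernel of the functionals $\re z_k$, $k\le N$, and $\im z_k$, $k>n$. It is therefore a linear combination of them. By polarization $\sum_ju_jL_A^j\in\MC$, so Hypothesis S holds with $R=1$.

We prove (ii) in four steps.

Step 1. Take $w,c$ as in \eqref{loop} and put $a=2(\re c_j)_{j\le n}$. Multiplying $w$ and $c$ by real constants, we may assume $|a|=w\cdot a=1$. For $k\ge2$ let
\[
t_k=2^{-k^2},\qquad p_k=2^{1-k},\qquad \Gamma_k=2\pi t_{k+1}^{-2},\qquad \delta_k=t_k\Gamma_k^{-3}.
\]
Parameters $g_k\in[0,\Gamma_k]$ and $\theta_k\in[0,2\pi]$ will be chosen later.

Let $\HC=\bigoplus_{k\ge2}L^2(\R;\CC^2)$, and let $\si_1,\si_3$ be the Pauli matrices. On the $k$th summand, with coordinate $q$, set
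\[
H=-i\partial_q,\qquad A_1=\tfrac12g_k1_{(-\infty,0)}(q)\,\si_3,\qquad A_2=1_{[0,t_k]}(q)\,\si_1.
\]
Put $L^j=iw_jA_1+c_jA_2$, omitting the first term if $j>n$ or $w_j=0$. Let $G$ be the direct sum of the generators $-iH-\frac12(|w|^2A_1^2+|c|^2A_2^2)$. The couplings are bounded on each summand and $A_1A_2=0$. So Hypothesis G holds on each summand, and hence for the direct sum. The system is of type $\VC$, and $L_S^j$ is the form of the bounded operator $(\re c_j)A_2$.

Let $v_\pm$ be unit eigenvectors of $\si_1$ for the eigenvalues $\pm1$. The initial state is the unit vector with components
\[
\sqrt{p_k/\delta_k}\;1_{[t_k,t_k+\delta_k]}(-q)\,e^{i\theta_k\si_3/2}v_+.
\]

Step 2. We solve the linear equation along the characteristics $q=t-s$, $s\in[t_k,t_k+\delta_k]$. For an output path $y$ put $\alpha_k(t)=\theta_k+g_k\,w\cdot y(t)$. Until time $s$ the spin is $e^{i\alpha_k(t)\si_3/2}v_+$. At time $s$ its components along $v_\pm$ have squared moduli $\frac12(1\pm\cos\alpha_k(s))$. During $[s,s+t_k]$ these squared moduli are multiplied by the stochastic exponentials of $\pm2\re c\cdot\Xi$, and afterwards they are constant. Averaging over $W$ gives
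\[
Z(t,y)=\sum_k\frac{p_k}{\delta_k}\int_{t_k}^{t_k+\delta_k}\sum_\pm\frac{1\pm\cos\alpha_k(s)}2\,\mathcal E_\pm^{k,s}(t)\,ds,
\]
where
\[
\mathcal E_\pm^{k,s}(t)=\exp\Bigl\{\pm\int_0^t1_{[s,s+t_k]}\,a\cdot dy-\frac12\int_0^t1_{[s,s+t_k]}(t')\,dt'\Bigr\}.
\]
Consequently $\beta(t,y)=m(t,y)\,a$, with
\[
m(t,y)=\frac1{Z(t,y)}\sum_k\frac{p_k}{\delta_k}\int_{t_k}^{t_k+\delta_k}1_{[s,s+t_k]}(t)\sum_\pm\frac{\cos\alpha_k(s)\pm1}2\,\mathcal E_\pm^{k,s}(t)\,ds.
\]
These formulas make sense for every continuous path. We have $|m|\le1$, and $m$ vanishes outside $\bigcup_k[t_k,3t_k]$. For $t<t_k$, neither $Z$ nor $m$ involves $(g_k,\theta_k)$.

Suppose that $y$ is H\"older continuous of order $1/3$ with constant at most $\Theta$. For $t\le3t_k$, all the exponentials, and hence $Z$, equal $1+O(t_k^{1/3})$. By the choice of $\delta_k$, $\alpha_k(s)-\alpha_k(t_k)=O(t_k^{1/3})$ for $s\in[t_k,t_k+\delta_k]$. Thus
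\begin{equation}\label{readout}
\int_{t_k}^{3t_k}m(t,y)\,dt=p_kt_k\bigl(\cos\alpha_k(t_k)+O(t_k^{1/3})\bigr),
\end{equation}
with a constant depending only on $\Theta$ and $w$.

Step 3. Let $(Y,B)$ be the weak solution from Theorem \ref{thweak}, and put $h_K(t)=a\int_0^t1_{[3t_{K+1},4t_{K+1}]}\,ds$. Define $Y^K$ to agree with $Y$ on $[0,3t_{K+1}]$ and to satisfy
\begin{equation}\label{perturb}
Y^K(t)=B(t)+h_K(t)+\int_0^t\beta(s,Y^K)\,ds.
\end{equation}
Once the initial segment is fixed, only finitely many summands depend on the rest of the path. The drift is then bounded and locally Lipschitz in the uniform norm. So $Y^K$ exists, is unique path by path, and is jointly measurable in $Y$ and the parameters.

Suppose that a strong solution exists. By uniqueness in law, $Y=\Phi(B)$ with $\Phi$ nonanticipating. By the Cameron--Martin theorem $\Phi(B+h_K)$ solves \eqref{perturb}, and it has the required initial segment. Hence $Y^K=\Phi(B+h_K)$. Since $\|\dot h_K\|_{L^2}\to0$, the law of $B+h_K$ tends to $\mu$ in total variation. Approximating $\Phi$ in measure by continuous maps, we obtain
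\begin{equation}\label{stable}
Y^K\to Y\quad\text{uniformly in probability as }K\to\infty.
\end{equation}

Step 4. We show that \eqref{stable} fails for some parameters. Choose all $g_k,\theta_k$ independently and uniformly in their intervals, and then sample $Y$ from its law for these parameters. Fix $\Theta$ so that, with probability at least $3/4$, the BM $B$ is H\"older continuous of order $1/3$ with constant at most $\Theta-2$. Call this event $\Omega_0$. On it \eqref{readout} applies to both $Y$ and $Y^K$.

For $k\le K$ put
\[
d_k=w\cdot(Y^K-Y)(t_k),\qquad F_k=\{|d_k|\ge t_{k+1}^2\}.
\]
Since $d_K=t_{K+1}$, the event $F_K$ is certain. Also $|d_k|\le7t_{k+1}=7\cdot2^{-k-2}p_kt_k$. So on $\Omega_0$, for $3\le k\le K$, formula \eqref{readout} gives
\[
d_{k-1}=p_kt_k\bigl(\cos(\alpha+g_kd_k)-\cos\alpha+O(2^{-k})\bigr),\qquad \alpha=\theta_k+g_k\,w\cdot Y(t_k).
\]
The difference of the cosines has modulus
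\[
2\,|\sin(\alpha+g_kd_k/2)|\,|\sin(g_kd_k/2)|.
\]
By Step 2, the pair $(Y(t_k),d_k)$ is independent of $(g_k,\theta_k)$. The argument of the first sine is therefore uniform modulo $2\pi$. Given $d_k$, on $F_k$ the argument of the second is uniform on an interval of length at least $\pi$. Hence, on $F_k$ and outside an event of probability $O(k^{-2})$, both sines have modulus at least $k^{-2}$. If $\Omega_0$ also occurs and $k$ is large, then
\[
|d_{k-1}|\ge p_kt_kk^{-4}\ge t_k^2.
\]
Thus $(\Omega_0\cap F_k)\setminus F_{k-1}$ has probability $O(k^{-2})$, uniformly in $K$. Summing over $k$, we find $k_0$ such that $F_{k_0}$ has probability at least $1/2$ for all $K>k_0$.

If \eqref{stable} held for all parameters, this probability would tend to zero by bounded convergence. So for some parameters there is no strong solution. Pathwise uniqueness then fails as well, by Step 4 in the proof of Theorem \ref{thstrong}.
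\end{proof}

\begin{remark}
In this example \eqref{ell} gives $b=a\tr(A_2\rho)$, a bounded linear function of the state. The failure is therefore not caused by our interpretation of \eqref{btrace}. By Corollary \ref{corall}(c), an arbitrarily small loss in each detector makes the same system strongly well posed for all initial states.
\end{remark}

\end{document}
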